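# Dirac complements of the Cartan–Dirac structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariel, Rubio and Zambon proved that, for a Lie algebra $\mathfrak g$ with a definite invariant form, the diagonal of $\mathfrak g\oplus\bar{\mathfrak g}$ has a Dirac complement only if $\mathfrak g$ is abelian. They asked whether the Cartan–Dirac structure of the group can have a Dirac complement when the diagonal has none. We show that the answer is no for definite forms, which strengthens their theorem, and yes for some Lorentzian forms. The negative answer follows from a new topological obstruction for Dirac structures with compact leaves. We also solve the complement problem on every conjugation-invariant open subset of a compact simply connected group, on all simply connected solvable groups, and on all simply connected groups whose metric has index at most two.

## 1. Introduction

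For a closed 3-form $H$ on a manifold $X$, let $\mathbb T_HX$ be the Courant algebroid $TX\oplus T^*X$ twisted by $H$, with anchor $\rho$. A *Dirac complement* of a Dirac structure $L$ is a Dirac structure $M$ with $L\oplus M=\mathbb T_HX$.

Throughout, $G$ is a connected real Lie group whose Lie algebra $\mathfrak g$ carries a nondegenerate invariant symmetric form. The *index* of the form is the largest dimension of an isotropic subspace. Put $\mathfrak d=\mathfrak g\oplus\bar{\mathfrak g}$, where the bar reverses the sign of the form. Let $\eta$ be the Cartan 3-form, the bi-invariant form given by a fixed nonzero multiple of $\langle[u,v],w\rangle$. By [ABM, §3], the map

$$G\times\mathfrak d\to\mathbb T_\eta G,\qquad (u,v)\mapsto (u^L-v^R)+\tfrac12\langle u^L+v^R,\cdot\,\rangle \tag{1}$$

is an isomorphism of Courant algebroids. The *Cartan–Dirac structure* is $L_G=G\times\Delta$, where $\Delta\subset\mathfrak d$ is the diagonal. Its leaves are the conjugacy classes.

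A Dirac complement of $L_G$ is therefore a map from $G$ to the Lagrangian complements of $\Delta$ that satisfies a nonlinear first-order PDE. The *constant* solutions are the Dirac complements of $\Delta$, that is, the Lagrangian subalgebras complementary to $\Delta$.

### Previously known results

* For a definite form, $\Delta$ has a Dirac complement if and only if $\mathfrak g$ is abelian (Ariel–Rubio–Zambon [ARZ, Thm. 6.9]).
* For absolutely simple $\mathfrak g$, the diagonal has a Dirac complement if and only if $\mathfrak g$ is quasi-split (Cahen–Gutt–Rawnsley [CGR]; see also [AJ]).
* $L_G$ has a Dirac complement when $G$ is complex semisimple, namely the Gauss–Dirac structure. It also has one on any exponential chart (Alekseev–Bursztyn–Meinrenken [ABM, §3]).
* A Dirac structure $L$ with a Dirac complement has vanishing obstruction class $N^L$ [ARZ, Thm. 4.9].

None of these results excludes a nonconstant complement of $L_G$. In particular $N^{L_G}=0$, by the computation of [ARZ, Prop. 5.4] applied to constant sections. Whether $L_G$ can have a Dirac complement when $\Delta$ has none is posed as an open question in [ARZ, Rem. 6.5].

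### New results

**Theorem A.**

1. *If the form is definite, then $L_G$ has a Dirac complement if and only if $G$ is abelian.*
2. *In any signature, if $\mathfrak g$ has a compact simple ideal, then $L_G$ has no Dirac complement.*
3. *If $G$ is compact semisimple and the form is definite, then $G\times\mathfrak l$ has no Dirac complement for any Lagrangian subalgebra $\mathfrak l\subset\mathfrak d$.*

Part 1 extends [ARZ, Thm. 6.9] from constant complements to all complements. It follows from a general obstruction. Lie groupoids are assumed Hausdorff, and *source-proper* means that the source map is proper.

**Theorem B.** *Let $L\subset\mathbb T_HX$ be a Dirac structure and $Y\subset X$ an embedded submanifold. Suppose there is a source-proper Lie groupoid over $Y$ such that the connected components of its orbits are leaves of $L$. If $L$ has a Dirac complement, then*

$$\int_{S^3}f^*H=0\qquad\text{for every smooth } f:S^3\to Y .$$

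The hypothesis holds, for example, if the leaves in $Y$ are the orbits of a compact connected group, or the fibres of a proper submersion. For compact simply connected groups the obstruction is complete, in the following sense.

**Theorem C.** *Let $G$ be compact and simply connected, and let $U\subset G$ be open, connected and conjugation-invariant. The following are equivalent.*

1. *$L_G|_U$ has a Dirac complement.*
2. *$\eta|_U$ is exact.*
3. *For each simple factor of $G$, the image of $U$ in the Weyl alcove misses at least one wall belonging to that factor.*

In indefinite signature, nonconstant complements can exist when constant ones do not.

**Theorem D.** *Let $G$ be simply connected.*

1. *If $G$ is solvable, then $L_G$ has a Dirac complement.*
2. *Suppose $\mathfrak g$ is a direct sum of a solvable ideal and of simple ideals, each compact or quasi-split. This always holds if the index is at most $2$. Then $L_G$ has a Dirac complement if and only if $\mathfrak g$ has no compact simple ideal.*
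3. *For the four-dimensional Lorentzian oscillator group, $L_G$ has a Dirac complement but $\Delta$ has none.*

Theorems A(1) and D(3) answer the question of [ARZ]. We do not classify all groups: noncompact simple groups that are not quasi-split, such as $\mathrm{Spin}(4,1)$, are not covered.

## 2. Standard facts

**(F1)** The leaves of a Dirac structure $L\subset\mathbb T_HX$ are immersed submanifolds with tangent spaces $\rho(L)$, and $H$ is exact on each leaf. A path with velocity $\rho(l(\tau))$, where $l(\tau)\in L$ is smooth, is a smooth path in a single leaf. If $F$ is a regular foliation with a leafwise 2-form $\varepsilon$ such that $d_F\varepsilon=-H|_F$, then
$$L(F,\varepsilon)=\{v+\alpha: v\in F,\ \alpha|_F=\iota_v\varepsilon\}$$
is a Dirac structure.

**(F2)** An exact Courant algebroid over a contractible manifold $X$ is isomorphic to $\mathbb T_0X$. The automorphisms of $\mathbb T_0X$ over the identity are the maps $e^b(v+\alpha)=v+\alpha+\iota_vb$ with $b$ a closed 2-form. An exact Courant algebroid restricts to a submanifold $N$ as $\rho^{-1}(TN)/\rho^{-1}(TN)^\perp$, with brackets computed by extending sections. The restriction of $\mathbb T_0X$ is $\mathbb T_0N$. See [Š], [BCG].

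**(F3)** Let a quadratic Lie algebra $\mathfrak e$ act transitively on a manifold $Q$ with Lagrangian stabilizers. Then $Q\times\mathfrak e$ is an exact Courant algebroid whose anchor is the action [LM, Thm. 2.12]. For $x,y,z:Q\to\mathfrak e$,
$$\langle[\![x,y]\!],z\rangle=\langle[x,y],z\rangle+\langle\rho(x)y-\rho(y)x,z\rangle+\langle\rho(z)x,y\rangle. \tag{2}$$
This is the structure on the left side of (1).

**(F4)** There is an $\mathrm{Ad}$-invariant 2-form on $\mathfrak g$ whose gauge transformation identifies the linear Poisson structure of $\mathfrak g\cong\mathfrak g^*$ with $\exp^*L_G$, wherever $\exp$ is a local diffeomorphism [ABM, §3]. The graph of a Poisson structure is transverse to the tangent bundle. Hence, if $\exp$ embeds an invariant open set $O\subset\mathfrak g$, then $\exp(O)$ carries an invariant 2-form $\varepsilon$ with $d\varepsilon=-\eta$ whose graph is transverse to $L_G$.

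**(F5)** A submersion over a connected base with a complete Ehresmann connection is a fibre bundle. Every Ehresmann connection on a proper submersion is complete. For a simply connected space, the Hurewicz map $\pi_3\to H_3$ is onto.

## 3. The obstruction

### Proof of Theorem B

Let $\mathbf s,\mathbf t:\mathcal G\to Y$ be the source and target of the groupoid. Both are proper submersions. We may assume that $Y$ is connected. Let $M$ be a Dirac complement of $L$, so that
$$\rho(L)+\rho(M)=TX. \tag{3}$$
We construct a fibre bundle over $Y$, with finite-dimensional fibre, on whose total space $H$ becomes exact.

**Step 1: the bundle.** Fix $y_0\in Y$. Since $\rho(L)\subset TY$ along $Y$, equation (3) shows that the leaf of $M$ through $y_0$ is transverse to $Y$. Let $\Sigma$ be its intersection with $Y$, regarded as a submanifold of that leaf. Put
$$P=\Sigma\times_Y\mathcal G=\mathbf s^{-1}(\Sigma).$$
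This is an immersed submanifold of $\mathcal G$, with $T_gP=\{w:d\mathbf s(w)\in\rho(M)\}$.

The bundle map $T\mathcal G\oplus\mathbf s^*M\to\mathbf s^*TX$ given by $(w,m)\mapsto d\mathbf s(w)-\rho(m)$ is onto by (3). Its kernel $\mathcal D$ is therefore a vector bundle over $\mathcal G$. We claim that
$$\mathcal D\to\mathbf t^*TY,\qquad (w,m)\mapsto d\mathbf t(w)$$
is onto. Given $v$, choose $w_0$ with $d\mathbf t(w_0)=v$. By (3), write $d\mathbf s(w_0)=\rho(m)+\rho(l)$ with $m\in M$ and $l\in L$. The vector $\rho(l)$ is tangent to the orbit, so it equals $d\mathbf s(w_1)$ for some $w_1\in\ker d\mathbf t$. Then $(w_0-w_1,m)$ lies in $\mathcal D$ and maps to $v$.

Choose a smooth linear right inverse $v\mapsto(h(v),m(v))$. Then $h$ is an Ehresmann connection for $\mathbf t:\mathcal G\to Y$, and it is complete because $\mathbf t$ is proper. If $g(\tau)$ is the horizontal lift of a smooth path $\gamma$, then $\mathbf s(g(\tau))$ has velocity $\rho(m(\dot\gamma))$. By (F1), it is a smooth path in one leaf of $M$. So $h$ restricts to a complete connection for $\mathbf t:P\to Y$.

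Let $\widetilde P$ be the universal cover of the component of $P$ containing the unit $1_{y_0}$. The connection lifts to a complete connection on $\widetilde P$. Hence $\mathbf t$ induces a fibre bundle $p:\widetilde P\to Y$. Its fibre $F$ is a nonempty finite-dimensional manifold.

**Step 2: $p^*H$ is exact.** The map $\mathbf s:P\to\Sigma$ is a proper submersion, hence a fibre bundle, and the units give a section. Therefore $\pi_3(P,1_{y_0})$ is generated by spheres in the unit section and spheres in the fibre $\mathbf s^{-1}(y_0)$.

The map $\mathbf t$ sends spheres of the first kind into a leaf of $M$, and spheres of the second kind into a leaf of $L$. Since $H$ is exact on both leaves, $\mathbf t^*H$ vanishes on $\pi_3(P,1_{y_0})=\pi_3(\widetilde P)$. By the Hurewicz theorem, $p^*H$ vanishes on $H_3(\widetilde P)$, so it is exact.

**Step 3: finite dimensionality.** This step is the classical Wang-sequence argument from the theory of evaluation subgroups; compare [Go].

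Suppose that $u=[f^*H]\in H^3(S^3;\mathbb R)$ is nonzero. The real cohomology spectral sequence of $f^*\widetilde P\to S^3$ has
$$E_2=E_3=H^*(S^3)\otimes H^*(F),$$
and $d_3$ is its only possibly nonzero differential. By Step 2, $u$ pulls back to zero on the total space. So $u\otimes1=d_3b$ for some $b\in H^2(F)$. Since $d_3$ is a derivation,
$$d_3(b^n)=n\,u\otimes b^{n-1}.$$
By induction, $b^n\ne0$ for all $n$. This is impossible once $2n>\dim F$. ∎

### Proof of Theorem A

(2) Let $\mathfrak k$ be a compact simple ideal. Then $\mathfrak g$ is the direct sum of $\mathfrak k$ and its centralizer. These ideals are orthogonal because $\mathfrak k=[\mathfrak k,\mathfrak k]$. So the form is nondegenerate on $\mathfrak k$, and is a nonzero multiple of the Killing form there.

The connected subgroup $K$ with Lie algebra $\mathfrak k$ is compact, by Weyl's theorem. The leaves of $L_G$ through points of $K$ are the conjugacy classes of $K$. Thus Theorem B applies with $Y=K$ and the action groupoid $K\ltimes K$.

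Take a nontrivial homomorphism $f:SU(2)\to K$. Since the form is definite on $\mathfrak k$, the pullback $f^*\eta$ is a nonzero bi-invariant 3-form on $SU(2)=S^3$. Its integral is nonzero, so $L_G$ has no Dirac complement.

(1) A Lie algebra with a definite invariant form is the sum of its centre and compact simple ideals. If it is not abelian, apply (2). If it is abelian, the antidiagonal is a constant Dirac complement.

(3) By definiteness, $\mathfrak l$ meets $0\oplus\mathfrak g$ trivially, so $\mathfrak l\cong\mathfrak g$. It therefore integrates to a compact connected subgroup of $G\times G$. The leaves of $G\times\mathfrak l$ are its orbits under $(a,b)\cdot g=bga^{-1}$. Apply Theorem B with $Y=G$ and $f$ as above. ∎

### The limits of Theorem B

One cannot replace spheres by arbitrary 3-cycles. On $T^3$ with a nonzero invariant $H$, [ARZ, Ex. 2.8] gives two complementary Dirac structures whose leaves are torus orbits.

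Nor can source-properness be weakened to properness. Let $X=S^3\times(-\frac14,\frac14)$, let $H$ be the volume form of $S^3$, and let $L=T^*S^3\oplus\mathbb R\partial_t$. Let $h:S^3\to[-1,1]$ be a height function and put $\varphi=h+t$. Choose primitives $B_\pm$ of $-H$ on $\{h\ne\mp1\}$, and a smooth function $\chi$ equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[\frac12,\infty)$. Then
$$\varepsilon=\chi(\varphi)B_++(1-\chi(\varphi))B_-$$
is smooth on $X$, and $d\varepsilon+H$ vanishes on $F=\ker d\varphi$. Since $F\oplus\mathbb R\partial_t=TX$, the structure $L(F,\varepsilon)$ is a Dirac complement of $L$.

This example also shows that [ARZ, Prop. 5.14], on $T^*X\oplus T\mathbb R$, does not hold as stated. Its proof treats a flat connection with fibre $\mathbb R$ as complete. We do not use that proposition.

## 4. Proof of Theorem C

Fix a maximal torus $T$ with Lie algebra $\mathfrak t$. Normalize the roots so that $\mathrm{Ad}_{\exp\xi}$ acts on root spaces by $e^{2\pi i\alpha(\xi)}$. The closed alcove $\mathcal A\subset\mathfrak t$ is a product of simplices, one for each simple factor. A factor with simple roots $\alpha_1,\dots,\alpha_r$ and highest root $\alpha_0$ contributes the walls
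$$W_0=\mathcal A\cap\{\alpha_0=1\},\qquad W_i=\mathcal A\cap\{\alpha_i=0\}\quad(1\le i\le r).$$
The exponential map identifies $\mathcal A$ with the space of conjugacy classes. The image $V\subset\mathcal A$ of $U$ is relatively open and path-connected.

### If (3) fails, so do (1) and (2)

By Theorem B with $X=Y=U$, it suffices to find a 3-sphere in $U$ on which $\eta$ has nonzero integral.

Suppose $V$ meets all the walls $W_0,\dots,W_r$ of a simple factor $K$. Put $T_K=T\cap K$. Let $K_i\cong SU(2)$ be the root subgroup of $\alpha_i$, and let $S_i\subset K/T_K$ be its image, a 2-sphere. Attach the cones $D_i=(S_i\times[0,1])/(S_i\times\{1\})$ along their bases to form the simply connected space
$$Z=K/T_K\cup D_0\cup\dots\cup D_r .$$
By the Bruhat decomposition, $S_1,\dots,S_r$ generate $H_2(K/T_K;\mathbb Z)$. Hence there is a class $z\in H_3(Z;\mathbb Z)$ whose image in $H_3(Z,K/T_K)$ has coefficient $1$ on $D_0$. By (F5), $z$ is represented by a 3-sphere.

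Given $\lambda\in\mathcal A$ and paths $\gamma_i$ in $\mathcal A$ from $\lambda$ to $W_i$, define $\psi:Z\to G$ by
$$\psi(kT_K)=k\exp(\lambda)k^{-1},\qquad \psi(kT_K,\tau)=k\exp(\gamma_i(\tau))k^{-1}\quad\text{on }D_i .$$
This is well defined because $K_i$ centralizes $\exp(W_i)$. Since $\mathcal A$ and its walls are convex, the homotopy class of $\psi$ does not depend on the choices.

First take $\lambda=0$, take $\gamma_i=0$ for $i\geq1$, and take $\gamma_0(\tau)=\tau\alpha_0^\vee/2$. Then $\psi$ collapses everything outside the interior of $D_0$ to the identity, and maps $D_0/\partial D_0$ homeomorphically onto $K_0$. So
$$\langle[\eta],\psi_*z\rangle=\pm\int_{K_0}\eta\ne0 .$$
On the other hand, we may choose $\lambda$ and all the $\gamma_i$ in $V$. Then $\psi$ takes values in $U$, which gives the required sphere.

### (3) implies (1) and (2)

For each simple factor choose a wall missed by $V$. Let $V'\supset V$ be the complement of these walls in $\mathcal A$, and let $U'\supset U$ be the corresponding invariant open set. Let $\mu$ be the vertex of $\mathcal A$ opposite to the chosen walls. Put $a=\exp\mu$, and let $C$ be its centralizer, which is connected, with Lie algebra $\mathfrak c$.

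Every face of $\mathcal A$ that meets $V'$ contains $\mu$. So a root that takes an integer value at $\xi\in V'$ takes the same value at $\mu$, and $|\alpha(\xi-\mu)|<1$ for every root $\alpha$. These two facts give the standard cross-section description of $U'$; see [Me, §5]. The set $O=\mathrm{Ad}(C)(V'-\mu)$ is open and star-shaped in $\mathfrak c$, and
$$G\times_CO\to U',\qquad[g,\zeta]\mapsto g\,a\exp(\zeta)\,g^{-1}$$
is a diffeomorphism.

In particular, $U'$ deformation retracts onto the conjugacy class of $a$. This class is a leaf of $L_G$, so $\eta$ is exact on it. This proves (2).

Put $N=a\exp(O)\subset C$. Translation by the central element $a\in C$ preserves $L_C$ and the Cartan form of $C$. By (F4), $N$ carries a $C$-invariant 2-form $\varepsilon$ with $d\varepsilon=-\eta|_N$ whose graph is transverse to $L_C$. Transport $\varepsilon$ by conjugation to the foliation $F$ of $U'$ by the fibres $gNg^{-1}$. By (F1), $M=L(F,\varepsilon)$ is a $G$-invariant Dirac structure.

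By invariance, it suffices to check transversality to $L_G$ at points $n\in N$. In the left trivialization, $T_nG=\mathfrak c\oplus\mathfrak c^\perp$, and $\mathrm{Ad}_n$ preserves both summands. By formula (1),
$$(L_G)_n=(L_C)_n\oplus L'',\qquad M_n=\mathrm{graph}(\varepsilon_n)\oplus(\mathfrak c^\perp)^*,$$
where $L''\subset\mathfrak c^\perp\oplus(\mathfrak c^\perp)^*$ is Lagrangian. Since $N$ is transverse to the conjugacy classes, $L''$ projects onto $\mathfrak c^\perp$. So both pairs of summands are transverse. This proves (1). ∎

## 5. Solvable groups: proof of Theorem D(1)

We reduce by a maximal isotropic ideal, a standard device for quadratic Lie algebras [MR] and a case of Courant reduction [BCG]. We then solve the reduced problem by an explicit formula.

**Step 1: algebra.** Let $\mathfrak i\subset\mathfrak g$ be maximal among isotropic ideals. Put $\mathfrak j=\mathfrak i^\perp$ and $\mathfrak a=\mathfrak j/\mathfrak i$. Then $\mathfrak a$ is a quadratic Lie algebra, and as a $\mathfrak g$-module it has no nonzero isotropic submodule.

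Consequently $W\cap W^\perp=0$ for every submodule $W$, and $\mathfrak a$ is an orthogonal sum of irreducible submodules. By Lie's theorem, these have dimension $1$ or $2$. The action on a one-dimensional summand is skew, hence zero. A two-dimensional summand is definite, since otherwise its null lines would be submodules. Thus
$$\mathfrak a=\mathfrak a_0\oplus\mathfrak a_1\oplus\dots\oplus\mathfrak a_k$$
orthogonally, where $G$ acts trivially on $\mathfrak a_0$ and by rotations on the definite planes $\mathfrak a_1,\dots,\mathfrak a_k$.

In particular, $[\mathfrak g,\mathfrak g]$ acts trivially on $\mathfrak a$. So $[\mathfrak a,\mathfrak a]$ is central in $\mathfrak a$, and is isotropic by invariance of the form. Being a submodule, it is zero. Hence $\mathfrak a$ is abelian.

**Step 2: reduction.** Let $I\subset J$ be the connected normal subgroups with Lie algebras $\mathfrak i\subset\mathfrak j$. Since $G$ is simply connected and solvable, they are closed, the groups $Q=G/I$ and $\Lambda=G/J$ are contractible, and $J/I\cong\mathfrak a$.

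Write $\bar v$ for the class of $v$ modulo $\mathfrak i$. The quadratic Lie algebra $\mathfrak d'=\mathfrak a\oplus\bar{\mathfrak g}$ acts transitively on $Q$ by $(u,v)\mapsto u^L-\bar v^R$. The stabilizer of $q$ is $\{(u,v):\bar v=\mathrm{Ad}_qu\}$. It is isotropic of dimension $\dim\mathfrak j=\frac12\dim\mathfrak d'$. By (F3), $E'=Q\times\mathfrak d'$ is an exact Courant algebroid. It contains the Dirac structure
$$L'=Q\times\{(\bar u,u):u\in\mathfrak j\}.$$

We claim that it suffices to find a Dirac complement $M'$ of $L'$. Given $M'$, let $M_g\subset\mathfrak j\oplus\bar{\mathfrak g}\subset\mathfrak d$ be the preimage of $M'_{gI}$. This defines a Lagrangian subbundle $M\subset G\times\mathfrak d$.

The bundle $M$ is spanned by sections that are constant on the cosets of $I$. For three such sections, each term of (2) is the pullback of the same term for their images in $M'$. Their sum vanishes because $M'$ is Dirac, so $M$ is Dirac. If $(u,u)\in M_g$, then $u\in\mathfrak j$ and $(\bar u,u)\in M'\cap L'=0$, so $u=0$. This proves the claim.

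**Step 3: a normal form for $L'$.** Choose a smooth section $\sigma$ of $Q\to\Lambda$, and identify $\Lambda\times\mathfrak a$ with $Q$ by $(\lambda,x)\mapsto\sigma(\lambda)\exp x$. Put $R_\lambda=\mathrm{Ad}_{\sigma(\lambda)}^{-1}|_{\mathfrak a}$.

Along a fibre $\{\lambda\}\times\mathfrak a$, the preimage under $\rho$ of its tangent space is $\mathfrak a\oplus\mathfrak j$, whose orthogonal is $0\oplus\mathfrak i$. So the restriction of $E'$ to the fibre is the trivial bundle with fibre $\mathfrak a\oplus\bar{\mathfrak a}$. Its anchor is $(u,v)\mapsto u-R_\lambda v$, and its constant sections commute. The map
$$\kappa_\lambda(u,v)=(u-R_\lambda v)+\tfrac12\langle u+R_\lambda v,\cdot\,\rangle$$
preserves pairings and anchors and takes constant sections to constant sections. It is therefore an isomorphism from this restriction to $\mathbb T_0\mathfrak a$.

By (F2), choose an isomorphism $E'\cong\mathbb T_0Q$. On each fibre, it induces an isomorphism that differs from $\kappa_\lambda$ by a closed 2-form $b_\lambda$ on $\mathfrak a$, depending smoothly on $\lambda$. The Poincaré lemma with parameters gives a 1-form $\beta$ on $Q$ such that $d\beta$ restricts to $b_\lambda$ on every fibre. After composing with $e^{\pm d\beta}$, we may assume that the induced isomorphisms are exactly the $\kappa_\lambda$.

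The bundle $L'$ lies between $0\oplus\mathfrak i$ and $\mathfrak a\oplus\mathfrak j$, and its image in $\mathfrak a\oplus\bar{\mathfrak a}$ is the diagonal. So in $\mathbb T_0Q$,
$$L'=T^*\Lambda\oplus\{\kappa_\lambda(u,u):u\in\mathfrak a\}.$$

The summand $\mathfrak a_0$ contributes $\mathfrak a_0^*$. For $j\ge1$, let $\mathsf J$ be a rotation of $\mathfrak a_j$ by a right angle. Since $\Lambda$ is simply connected, $R_\lambda|_{\mathfrak a_j}=e^{2\phi_j(\lambda)\mathsf J}$ for a smooth function $\phi_j:\Lambda\to\mathbb R$. Put $s_j=\sin\phi_j$ and $c_j=\cos\phi_j$. For $v\in\mathfrak a_j$ and $u=\frac12e^{-\phi_j\mathsf J}\mathsf Jv$, we get
$$\kappa_\lambda(u,u)=s_jv+\tfrac12c_j\langle\mathsf Jv,\cdot\,\rangle .$$
Choose linear coordinates $x_j,y_j$ on $\mathfrak a_j$ with $\frac12\langle\mathsf J\,\cdot,\cdot\rangle=dx_j\wedge dy_j$. Then
$$L'=T^*\Lambda\oplus\mathfrak a_0^*\oplus\bigoplus_{j=1}^k\mathrm{span}\{\,s_j\partial_{x_j}+c_j\,dy_j,\ \ s_j\partial_{y_j}-c_j\,dx_j\,\}. \tag{4}$$

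**Step 4: the complement.** Put
$$f_j=s_jx_j-c_j,\qquad B=\sum_{j=1}^k\Big(x_j\,dx_j+\frac{df_j}{f_j}\Big)\wedge dy_j .$$
The form $B$ is closed on the dense open set $Q_0$ where all $f_j$ are nonzero. We show that its graph extends smoothly to a complement of $L'$.

For a vector field $w$ on $\Lambda$, put $\hat w=w-\sum_j(1+x_j^2)\,w(\phi_j)\,\partial_{x_j}$. From $df_j=s_j\,dx_j+(c_jx_j+s_j)\,d\phi_j$ we obtain
$$\hat w(f_j)=-x_jf_j\,w(\phi_j).$$
Hence the following sections, which are smooth on all of $Q$, lie in the graph of $B$ over $Q_0$:
$$\begin{aligned}
&\hat w-\textstyle\sum_jx_j(2+x_j^2)\,w(\phi_j)\,dy_j, && w\text{ in a frame of }T\Lambda,\\
&v, && v\text{ in a basis of }\mathfrak a_0,\\
&f_j\partial_{x_j}+(x_jf_j+s_j)\,dy_j, && 1\le j\le k,\\
&f_j\partial_{y_j}-(x_jf_j+s_j)\,dx_j-(c_jx_j+s_j)\,d\phi_j, && 1\le j\le k.
\end{aligned}$$

There are $\dim Q$ of them. We claim that they are linearly independent modulo $L'$ at every point. Suppose a linear combination lies in $L'$. By (4), its components in $T\Lambda$ and $\mathfrak a_0$ vanish, so the first two families do not occur.

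The remaining terms can be treated one $j$ at a time, modulo $T^*\Lambda$. In each of the planes with bases $(\partial_{x_j},dy_j)$ and $(\partial_{y_j},-dx_j)$, the generator of $L'$ and the section above have determinant
$$\det\begin{pmatrix}s_j&c_j\\ f_j&x_jf_j+s_j\end{pmatrix}=f_j^2+s_j^2 .$$
This is positive, because $s_j=0$ forces $f_j=\pm1$. The claim follows.

The sections therefore span a smooth subbundle $M'$ complementary to $L'$. Over the dense set $Q_0$, it is the graph of a closed 2-form. By continuity, the pairing and the tensor $\langle[\![\cdot,\cdot]\!],\cdot\rangle$ vanish on $M'$ everywhere. So $M'$ is a Dirac complement of $L'$, and Step 2 finishes the proof. ∎

## 6. Proof of Theorem D(2) and D(3)

### Part (2)

Necessity is Theorem A(2). Conversely, suppose there is no compact simple ideal. The given ideals are mutually orthogonal, because the simple ones are perfect. So $G$ and $L_G$ are products, and it suffices to treat each factor. The solvable factor is covered by part (1).

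For a noncompact simple ideal $\mathfrak s$, take the restricted root decomposition
$$\mathfrak s=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+,$$
where $\mathfrak h$ is the centralizer of a maximal split abelian subalgebra. By invariance of the form, $\mathfrak n_\pm$ are isotropic, dual to each other, and orthogonal to $\mathfrak h$. Quasi-split means that $\mathfrak h$ is abelian. In that case the usual Gauss subalgebra
$$\{(h+n_+,\,-h+n_-):h\in\mathfrak h,\ n_\pm\in\mathfrak n_\pm\}$$
is a Lagrangian subalgebra complementary to the diagonal.

It remains to verify the hypothesis when the index is at most $2$. Let $\mathfrak r$ be the radical. The subspace $\mathfrak r\cap\mathfrak r^\perp$ is isotropic, and has the same dimension as the semisimple Lie algebra $\mathfrak g/(\mathfrak r+\mathfrak r^\perp)$. That dimension is at most $2$, hence zero. So $\mathfrak g=\mathfrak r\oplus\mathfrak r^\perp$, and $\mathfrak r^\perp$ is a semisimple ideal.

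For a noncompact simple ideal $\mathfrak s$ as above, $\dim\mathfrak n_+\le2$. The algebra $\mathfrak h$ is the direct sum of its split centre and a compact subalgebra $\mathfrak m$, which preserves an inner product on $\mathfrak n_+$. The kernel of the action of $\mathfrak m$ on $\mathfrak n_+$ also annihilates the dual module $\mathfrak n_-$. It is thus a proper ideal of $\mathfrak s$, hence zero. So $\mathfrak m$ embeds in $\mathfrak{so}(2)$, and $\mathfrak h$ is abelian. ∎

### Part (3)

The oscillator algebra has basis $e,x,y,z$, with $z$ central and
$$[e,x]=y,\qquad[e,y]=-x,\qquad[x,y]=z.$$
Its invariant Lorentzian form has nonzero products $\langle e,z\rangle=\langle x,x\rangle=\langle y,y\rangle=1$. The algebra is solvable, so $L_G$ has a Dirac complement by part (1).

The Lagrangian complements of $\Delta$ are the spaces $\{(Ru+u,Ru-u):u\in\mathfrak g\}$ with $R$ skew. Put $\theta=\langle[\cdot,\cdot],\cdot\rangle$. Such a complement is a subalgebra exactly when
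$$(R+1)^*\theta=(R-1)^*\theta. \tag{5}$$
We have $\theta=\iota_z\mathrm{vol}$ for a volume form on $\mathfrak g$. For any endomorphism $A$, it follows that $A^*\theta=\iota_{\mathrm{adj}(A)z}\mathrm{vol}$, where $\mathrm{adj}$ is the adjugate.

The characteristic polynomial of $R$ has the form $t^4+pt^2+q$. By the Cayley–Hamilton theorem,
$$\mathrm{adj}(R-t)=-(R+t)(R^2+t^2+p).$$
So (5) is equivalent to $(R^2+1+p)z=0$.

Suppose this holds. Then $\langle Rz,Rz\rangle=-\langle R^2z,z\rangle=0$ and $\langle Rz,z\rangle=0$. Orthogonal null vectors in a Lorentzian space are proportional, so $Rz=\nu z$ with $\nu$ real.

Now $R$ acts by $-\nu$ on $\mathfrak g/z^\perp$. On the Euclidean plane $z^\perp/\mathbb Rz$ it has eigenvalues $\pm ib$ with $b$ real. Hence $p=b^2-\nu^2$, and
$$0=\nu^2+1+p=1+b^2,$$
a contradiction. So $\Delta$ has no Dirac complement. ∎

## References

[ABM] A. Alekseev, H. Bursztyn, E. Meinrenken, *Pure spinors on Lie groups*, Astérisque 327 (2009); arXiv:0709.1452.

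[AJ] N. Andruskiewitsch, P. Jancsa, *On simple real Lie bialgebras*, arXiv:math/0210261.

[ARZ] T. Ariel, R. Rubio, M. Zambon, *On the Dirac complement problem*, arXiv:2607.15428.

[BCG] H. Bursztyn, G. Cavalcanti, M. Gualtieri, *Reduction of Courant algebroids and generalized complex structures*, Adv. Math. 211 (2007).

[CGR] M. Cahen, S. Gutt, J. Rawnsley, *Some remarks on the classification of Poisson Lie groups*, Contemp. Math. 179 (1994).

[Go] D. H. Gottlieb, *Evaluation subgroups of homotopy groups*, Amer. J. Math. 91 (1969).

[LM] D. Li-Bland, E. Meinrenken, *Courant algebroids and Poisson geometry*, Int. Math. Res. Not. (2009).

[Me] E. Meinrenken, *The basic gerbe over a compact simple Lie group*, Enseign. Math. 49 (2003); arXiv:math/0209194.

[MR] A. Medina, P. Revoy, *Algèbres de Lie et produit scalaire invariant*, Ann. Sci. École Norm. Sup. 18 (1985).

[Š] P. Ševera, *Letters to Alan Weinstein about Courant algebroids*, arXiv:1707.00265.
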